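\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\tc}{TC}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
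\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{$K$-Theory of Cuspidal Curves Over a Perfectoid Base\\ via Joins of Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Riggenbach's computation of the algebraic $K$-theory of the cusp $y^a=x^b$ over a perfectoid ring. The new step is that the weight $m$ part of the cyclic bar construction of the monoid generated by $a$ and $b$ is a fiberwise join, indexed by the solutions of $ai+bj=m$. This elementary fact replaces the Hochschild homology calculations and the genuine equivariant homotopy theory behind the earlier proofs.
\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is a short proof of Riggenbach's formula for the algebraic $K$-theory of a planar cusp over a perfectoid ring. Fix a prime $p$, a ring $R$ which is perfectoid in the sense of \cite[Definition 3.5]{BMS1}, and coprime integers $a,b\geq 2$, labelled so that $p\nmid b$. We regard the cusp $A=R[x,y]/(y^a-x^b)$ as the subring $R[t^a,t^b]$ of $R[t]$. The formula describes the fiber $K(A,(x,y))$ of $K(A)\to K(R)$. Hesselholt \cite{Hes} computed this fiber over regular $\FF_p$-algebras, assuming a conjecture about cyclic bar constructions, and Angeltveit \cite{Ang} proved enough of the conjecture to make the result unconditional. Hesselholt and Nikolaus \cite{HN} gave a different argument over perfect $\FF_p$-algebras, which Riggenbach \cite{Rig} carried over to mixed characteristic.

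The statement needs some notation. We write $K$ for nonconnective $K$-theory, and coefficients $\Zhat$ and $\ZZ_p$ for profinite and $p$-adic completion. Let $J_p$ be the set of positive integers prime to $p$, and write $a=p^ka'$ with $a'\in J_p$. For $m\geq 1$ and $r\in\ZZ$ put
\[
l(m)=\#\{(i,j)\in\ZZ_{\geq 1}^2 : ai+bj=m\},\qquad S=\{m\geq 1: l(m)\leq r\}.
\]
Scaling solutions shows that $l(m)\leq l(nm)$ for $n\geq 1$, so $S$ is closed under taking divisors. It is finite because $l(m)\to\infty$; see Corollary~\ref{cor:Bm}. For $m'\in J_p$ let $s(m')$ be the least $\nu\geq 0$ with $p^\nu m'\notin S$, and set
\[
h(m')=\begin{cases}
0 & \text{if } b\mid m',\\
\min\{s(m'),k\} & \text{if } b\nmid m' \text{ and } a'\mid m',\\
s(m') & \text{if } b\nmid m' \text{ and } a'\nmid m'.
\end{cases}
\]
Finally, $W_n$ denotes $p$-typical Witt vectors of length $n$, with $W_0=0$, and $\WW_S$ denotes big Witt vectors indexed by $S$.

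\begin{thm}[{\cite[Theorem 1.1]{Rig}}]\label{thm:main}
Suppose that $K(R;\Zhat)\to K(R[t];\Zhat)$ is an equivalence, as it is whenever $R$ is an algebra over a perfectoid valuation ring. Then for every $r\in\ZZ$ we have $K_{2r+1}(A,(x,y);\Zhat)=0$ and
\[
K_{2r}(A,(x,y);\Zhat)\;\cong\;\prod_{m'\in J_p}W_{h(m')}(R)\;\cong\;\WW_S(R)/\bigl(V_a\WW_{S/a}(R)+V_b\WW_{S/b}(R)\bigr).
\]
\end{thm}

The hard input to the earlier proofs concerns the cyclic bar construction $\Bcy(\Pi)$ of the submonoid $\Pi\subset\NN=\{0,1,2,\dots\}$ generated by $a$ and $b$. Riggenbach quotes Angeltveit's description of its equivariant stable homotopy type. Angeltveit obtains this by finding explicit cycles in a Hochschild complex, calculating the action of a cyclic group on them, and recognizing representation spheres through the Picard group of genuine $p$-complete $C_{p^n}$-spectra. In characteristic $p$, Hesselholt and Nikolaus need only the chain complex with circle action, which they take from the calculations of \cite{GGRV,Lar}. We use none of these results, because the space can be identified directly.

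Let $\TT\subset\CC^\times$ be the circle group and $C_m$ its subgroup of order $m$. Put $L_0=\{1\}$ and $L_i=\TT$ for $i\geq 1$, and let $z\in\TT$ act on $L_i$ through multiplication by $z^i$. Thus $L_i\cong \TT/C_i$ for $i\geq 1$. Let $I_m=\{(i,j)\in\NN^2: ai+bj=m\}$, and for $(i,j)\in I_m$ consider the $C_m$-space
\[
F_{ij}=\{(\alpha,\beta)\in L_i\times L_j:\alpha^a\beta^b=1\}.
\]
This is a circle if $i,j>0$ and a finite set otherwise. Write $\Bcy(-)[m]$ for the part of the cyclic bar construction on which the entries add up to $m$.

\begin{thm}\label{thm:join}
For $m\geq 1$ let $F(m)$ be the join of the spaces $F_{ij}$, $(i,j)\in I_m$, with the diagonal action of $C_m$. Then the map of $\TT$-spaces $\Bcy(\Pi)[m]\to\Bcy(\NN)[m]$ is equivalent to the projection
\[
\TT\times_{C_m}F(m)\longrightarrow\TT/C_m.
\]
\end{thm}

Here the join of the empty family is empty. All equivariance in this paper is Borel: an equivalence is an equivariant map, or a zigzag of them, which is a weak equivalence after forgetting the action. The proof of Theorem~\ref{thm:join} takes less than a page and uses no homology. The rest of the argument also becomes shorter. We compute only Tate constructions, each as the fiber of multiplication by a single element, and one recursion then handles every $m'\in J_p$.

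\begin{rem}
The overall plan, namely excision, the weight decomposition, Lemma~\ref{lem:fixed}, and the comparison of $\can$ with $\phi$, is that of \cite{HN}; see also \cite{Spe}. Trivializing representation spheres over a perfectoid base is taken from \cite{Rig}, and Tate groups like those of Proposition~\ref{prop:tate} appear there and in \cite{Rig2}. The homotopy type in Corollary~\ref{cor:Bm} was predicted by \cite[Conjecture B]{Hes} and established stably, after $p$-completion, in \cite[Theorem 2.1]{Ang}. For the noncyclic analogue, the Frobenius complex of $\Pi$, see \cite{CE} and its extension to glued monoids in \cite{Tou}. To our knowledge, the join description in Theorem~\ref{thm:join} is new.
\end{rem}

\begin{rem}
Riggenbach also proves theorems about the $p$-completed affine line and the $p$-completed cusp. They need a separate study of $K(R[t]^\wedge_p)$, which we do not revisit. The topological cyclic homology computation that enters the second of them is Proposition~\ref{prop:tc}, which we prove for every perfectoid ring.
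\end{rem}

\section{The pullback square}\label{sec:pullback}

We begin with the standard passage from $K$-theory to topological cyclic homology. Let $K^{\mathrm{inv}}$ be the fiber of the cyclotomic trace $K\to\tc$. The result we need is that $K^{\mathrm{inv}}$ takes Milnor squares of rings to pullback squares, and takes surjections with nilpotent kernel to equivalences \cite[Section 3]{LT}, \cite{DGM}. Write $\tc(A,R[t])$ for the fiber of $\tc(A)\to\tc(R[t])$.

\begin{prop}\label{prop:reduction}
Under the hypothesis of Theorem~\ref{thm:main}, $K(A,(x,y);\Zhat)\simeq\tc(A,R[t];\ZZ_p)$.
\end{prop}

\begin{proof}
Every integer $m\geq ab$ lies in $\Pi$, so $I=t^{ab}R[t]$ is an ideal of both $A$ and $R[t]$. The rings $A/I$ and $R[t]/I$ are nilpotent thickenings of $R$, so $K^{\mathrm{inv}}(A/I)\to K^{\mathrm{inv}}(R[t]/I)$ is an equivalence. By the Milnor square attached to $I$, so is $K^{\mathrm{inv}}(A)\to K^{\mathrm{inv}}(R[t])$. This means that
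\[
\begin{tikzcd}
K(A)\arrow[r]\arrow[d] & \tc(A)\arrow[d]\\
K(R[t])\arrow[r] & \tc(R[t])
\end{tikzcd}
\]
is a pullback. By hypothesis, the fiber of the left map has profinite completion $K(A,(x,y);\Zhat)$. A prime $q\neq p$ is a unit in $R$, so it acts invertibly on $\thh(A)$ and $\thh(R[t])$, and hence on the right column. The profinite completion of the fiber of the right map is therefore its $p$-completion.
\end{proof}

\section{The relative computation}\label{sec:tc}

In this section $R$ is an arbitrary perfectoid ring. We compute $\tc(A,R[t];\ZZ_p)$ from two general results, which we state first. We identify $\TT/C_p$ with $\TT$ by the $p$th power map.

\begin{thm}[{\cite[Corollaries 1.5 and I.4.3, Lemma II.4.2]{NS}}]\label{thm:NS}
Let $X$ be a connective $p$-complete spectrum with $\TT$-action. The fiber of $\can\colon X^{h\TT}\to X^{t\TT}$ is $\Sigma X_{h\TT}$, and there is a natural equivalence $X^{t\TT}\simeq(X^{tC_p})^{h\TT}$. If $X$ is cyclotomic, its Frobenius $X\to X^{tC_p}$ therefore induces a map $\phi\colon X^{h\TT}\to X^{t\TT}$, and $\tc(X;\ZZ_p)\simeq\fib(\can-\phi)$.
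\end{thm}

Put $E=\thh(R;\ZZ_p)$. Let $\Ainf=W(R^\flat)$, with its Frobenius automorphism $\phi$, and let $\xi$ generate the kernel of $\theta\colon\Ainf\to R$. Write $\tilde\xi_\nu=\phi(\xi)\phi^2(\xi)\cdots\phi^\nu(\xi)$, so that $\tilde\xi_0=1$.

\begin{thm}[{\cite[Lemmas 3.9, 3.10, 3.12]{BMS1}, \cite[Theorem 6.1, Propositions 6.2, 6.3]{BMS2}}]\label{thm:BMS}
The following hold for suitable classes $u,\sigma$ of degree $2$ and $v$ of degree $-2$.
\begin{enumerate}
\item The element $\xi$ is a nonzerodivisor, and $\Ainf/\tilde\xi_\nu\cong W_\nu(R)$.
\item On homotopy groups, the Frobenius $E\to E^{tC_p}$ is the $R$-algebra map $R[u]\to R[\sigma^{\pm1}]$ with $u\mapsto\sigma$.
\item We have $\pi_*E^{h\TT}=\Ainf[u,v]/(uv-\xi)$ and $\pi_*E^{t\TT}=\Ainf[\sigma^{\pm1}]$. For $\delta\in\Ainf$ we have $\can(\delta)=\delta$, $\can(\delta v)=\delta\sigma^{-1}$, and $\phi(\delta v)=\phi(\delta\xi)\sigma^{-1}$.
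\end{enumerate}
\end{thm}

\subsection{The cyclic bar construction and topological Hochschild homology}

For a commutative monoid $M$, the space $\Bcy(M)$ is the realization of the cyclic set $[q]\mapsto M^{q+1}$. It is a commutative topological monoid on which $\TT$ acts by automorphisms. The idea behind Theorem~\ref{thm:join} is that $\Pi$ is the pushout of $\NN\xleftarrow{b}\NN\xrightarrow{a}\NN$. We compute this pushout by a bar construction, after replacing each copy of $\Bcy(\NN)$ by a union of circles.

\begin{proof}[Proof of Theorem~\ref{thm:join}]
For a commutative topological monoid $M$, written multiplicatively, consider the topological category with object space $M\times M$ and morphisms
\[
(\alpha\gamma^b,\beta)\xrightarrow{\ \gamma\ }(\alpha,\gamma^a\beta),\qquad \alpha,\gamma,\beta\in M,
\]
composed by multiplying the labels $\gamma$. Let $Q(M)$ be the realization of its nerve $[n]\mapsto M\times M^n\times M$. The function $(\alpha,\beta)\mapsto\alpha^a\beta^b$ has the same value on the source and target of every morphism, so it defines a natural map $\epsilon\colon Q(M)\to M$. We evaluate $Q$ on three monoids.

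\emph{Step 1: the monoid $\NN$.} The objects over $m\in\NN$ form the set $I_m$. Since $a$ and $b$ are coprime, two elements of $I_m$ differ by a multiple of $(b,-a)$. So there is exactly one morphism $(i,j)\to(i',j')$ in $I_m$ if $i\geq i'$, and none otherwise. Thus $\epsilon^{-1}(m)$ is the nerve of a totally ordered set, which is nonempty exactly when $m\in\Pi$. Hence $\epsilon\colon Q(\NN)\to\Pi$ is a weak equivalence.

\emph{Step 2: the monoid $N=\Bcy(\NN)$.} The functor $Q$ commutes with finite products and with realization, so $Q(N)$ is the realization of the cyclic space $[q]\mapsto Q(\NN)^{q+1}$. By Step 1, $\epsilon\colon Q(N)\to N$ factors through an equivalence $Q(N)\to\Bcy(\Pi)$.

The cyclic set $[q]\mapsto\NN^{q+1}$ is the free commutative monoid on the standard cyclic $0$-simplex, whose realization is $\TT$. Thus $N=\coprod_{i\geq0}\Sym^i(\TT)$, with $\TT$ acting by rotation. Regard $L=\coprod_{i\geq 0}L_i$ as a submonoid of $\NN\times\TT$. The maps
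\[
\Sym^i(\TT)\to L_i,\qquad \{z_1,\dots,z_i\}\mapsto z_1\cdots z_i,
\]
form a $\TT$-equivariant homomorphism $N\to L$, which is classically known to be an equivalence \cite{Mor}. Indeed, for $i\geq 1$ the space $\Sym^i(\RR/\ZZ)$ is the quotient of the convex set $\{x_1\leq\dots\leq x_i\leq x_1+1\}\subset\RR^i$ by the free action of $\ZZ$ generated by $x\mapsto(x_2,\dots,x_i,x_1+1)$. This generator raises $\sum x_n$ by $1$, so our map is the quotient of an equivariant map between contractible free $\ZZ$-spaces.

The units of $N$ and $L$ are isolated points, so in both nerves the degeneracies are inclusions of unions of components. It follows that $Q(N)\to Q(L)$ is an equivalence. We have now replaced $\Bcy(\Pi)\to N$ by $\epsilon\colon Q(L)\to L$, compatibly with weights.

\emph{Step 3: the monoid $L$.} In weight $m$, the map $\epsilon$ is an equivariant map to $L_m=\TT/C_m$. Its source is therefore $\TT\times_{C_m}Z$, where $Z$ is the fiber over $1\in L_m$. This fiber is the realization of the nerve of the full subcategory with objects $\coprod_{(i,j)\in I_m}F_{ij}$. A morphism from $(\alpha,\beta)\in F_{ij}$ to $(\alpha',\beta')\in F_{i'j'}$ exists only if $i-i'=be$ with $e\geq0$, and it is then an element $\gamma\in L_e$ such that
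\[
\gamma^b=\alpha/\alpha',\qquad \gamma^a=\beta'/\beta.
\]
For $e=0$ we get only the identities. For $e>0$ we have $L_e=\TT$, and also $(\alpha/\alpha')^a=(\beta'/\beta)^b$. As $a$ and $b$ are coprime, there is exactly one solution $\gamma$, and it depends continuously on the two objects.

So the nondegenerate $n$-simplices form the disjoint union of the products $F_{i_0j_0}\times\dots\times F_{i_nj_n}$ over all $i_0>\dots>i_n$, and the face maps are the projections. The realization $Z$ is thus the join $F(m)$, with $C_m$ acting diagonally.
\end{proof}

Let $B_m$ be the mapping cone of $\Bcy(\Pi)[m]_+\to\Bcy(\NN)[m]_+$. Let $\CC(n)$ be the character $z\mapsto z^n$ of $\TT$. Choose integers $c,d$ with $ad-bc=1$, and let $\lambda_m$ be the sum of the $\CC(n)$ with $cm/a<n<dm/b$.

\begin{cor}\label{cor:Bm}
We have $\dim_\CC\lambda_m=l(m)\geq m/ab-1$. There is an equivalence $B_m\simeq S^{\lambda_m}\wedge Y_m$, where $Y_m$ is the total cofiber of the square of projections
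\[
\begin{tikzcd}
(\TT/C_{m/ab})_+\arrow[r]\arrow[d] & (\TT/C_{m/a})_+\arrow[d]\\
(\TT/C_{m/b})_+\arrow[r] & (\TT/C_m)_+
\end{tikzcd}
\]
and $\TT/C_{m/e}$ is empty if $e\nmid m$. In particular, $\Sigma^\infty B_m$ is $2l(m)$-connective, and:
\begin{enumerate}
\item if $b\mid m$, then $\Sigma^\infty B_m$ is $p$-locally zero;
\item if $b\nmid m$, then $Y_m$ is the cofiber of the right vertical map, and the underlying spectrum of $B_m$ is built from finitely many cells of dimension at most $2l(m)+2$.
\end{enumerate}
\end{cor}

\begin{proof}
For a space $F$ let $\widetilde F$ be the mapping cone of $F_+\to S^0$. This construction takes joins to smash products and the empty space to $S^0$. So Theorem~\ref{thm:join} gives
\[
B_m\simeq\TT_+\wedge_{C_m}\bigwedge_{(i,j)\in I_m}\widetilde F_{ij}.
\]
The map $(\alpha,\beta)\mapsto(\alpha^a\beta^b,\alpha^c\beta^d)$ is an automorphism of $\TT^2$. For $i,j>0$ it identifies $F_{ij}$ with the unit circle in $\CC(n)$, where $n=ci+dj$. Since $i=dm-bn$ and $j=an-cm$, these $n$ are exactly the integers in the open interval $(cm/a,dm/b)$, which has length $m/ab$. This proves the first assertion. It also shows that the factors with $i,j>0$ contribute $S^{\lambda_m}$, which is a $\TT$-space and so can be moved outside the induction.

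The remaining factors come from $F=F_{m/a,0}\cong C_m/C_{m/a}$ and $F'=F_{0,m/b}\cong C_m/C_{m/b}$, each read as empty if its index is not integral. The smash product $\widetilde F\wedge\widetilde F'$ is the total cofiber of the square with corners $(F\times F')_+$, $F_+$, $F'_+$ and $S^0$. Moreover $F\times F'\cong C_m/C_{m/ab}$ by the Chinese remainder theorem. Inducing up to $\TT$ gives the square in the statement.

If $b\mid m$, each horizontal map comes from a degree $b$ map of circles or from a map of empty spaces, so it is a $p$-local stable equivalence. If $b\nmid m$, the left column is trivial, and $Y_m$ is either $S^1_+$ or the cone of a degree $a$ map of circles.
\end{proof}

The cyclotomic Frobenius is controlled by the following form of \cite[Lemma 2]{HN}.

\begin{lem}\label{lem:fixed}
Let $Z$ be a pointed $\TT$-space which is a finite $C_p$-CW complex. Then the natural map $E^{tC_p}\otimes Z^{C_p}\to(E\otimes Z)^{tC_p}$ of $E^{tC_p}$-modules with $\TT/C_p$-action is an equivalence.
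\end{lem}

\begin{proof}
Since $Z^{C_p}$ is finite with trivial $C_p$-action, the source is $(E\otimes Z^{C_p})^{tC_p}$. The quotient $Z/Z^{C_p}$ is built from finitely many free cells, so $(E\otimes Z/Z^{C_p})^{tC_p}=0$.
\end{proof}

Put $X_m=E\otimes B_m$, and let $G$ be the fiber of the Frobenius $E\to E^{tC_p}$.

\begin{prop}\label{prop:weights}
There is a fiber sequence
\[
\Sigma\tc(A,R[t];\ZZ_p)\longrightarrow\prod_{m\geq1}X_m^{h\TT}\xrightarrow{\ \can-\phi\ }\prod_{m\geq1}X_m^{t\TT}.
\]
Here $\can$ preserves the index $m$, while $\phi$ is given by maps $X_m^{h\TT}\to X_{pm}^{t\TT}$ with fiber $(G\otimes B_m)^{h\TT}$.
\end{prop}

\begin{proof}
For a monoid $M$, there is an equivalence of cyclotomic spectra $\thh(R[M])\simeq\thh(R)\otimes\Sigma^\infty_+\Bcy(M)$. The Frobenius of the second factor is induced by the edgewise subdivision homeomorphism $\Bcy(M)\cong\Bcy(M)^{C_p}$ \cite[Section IV.2 and Lemma IV.3.1]{NS}. In our case this homeomorphism multiplies weights by $p$ and identifies $B_m$ with $B_{pm}^{C_p}$. Each weight contains finitely many nondegenerate simplices, so subdivision makes $B_m$ a finite $C_p$-CW complex.

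The $p$-completed cofiber of $\thh(A)\to\thh(R[t])$ is thus the $p$-completion of $\bigoplus_{m\geq1}X_m$. Each $X_m$ is $p$-complete, and their connectivity tends to infinity by Corollary~\ref{cor:Bm}. So this sum is also a product, and it is already $p$-complete. For the same reason, homotopy orbits, homotopy fixed points and Tate constructions can all be computed factor by factor. On $X_m$ the Frobenius is the composite
\[
E\otimes B_m\longrightarrow E^{tC_p}\otimes B_m\cong E^{tC_p}\otimes B_{pm}^{C_p}\longrightarrow X_{pm}^{tC_p}.
\]
The last map is an equivalence by Lemma~\ref{lem:fixed}, so the composite has fiber $G\otimes B_m$. Now apply Theorem~\ref{thm:NS}.
\end{proof}

\subsection{Periodic and negative cyclic homology in each weight}

The homotopy fixed point spectral sequence of $E\otimes S^{\CC(n)}$ is concentrated in even degrees, so it collapses. Hence a generator of $\pi_*(E\otimes S^{\CC(n)})$ over $\pi_*E$ lifts to the homotopy fixed points. This gives a Thom isomorphism $E\otimes S^{\CC(n)}\simeq\Sigma^2E$ of $E$-modules with $\TT$-action, and we fix one for each $n$. It turns $S^0\to S^{\CC(n)}$ into an Euler class $\delta_nv\in\pi_{-2}E^{h\TT}$, where $\delta_n\in\Ainf$. For $n\geq 1$, the cofiber sequence $(\TT/C_n)_+\to S^0\to S^{\CC(n)}$ then gives
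\begin{equation}\label{eq:euler}
E\otimes(\TT/C_n)_+\simeq\fib\bigl(\delta_nv\colon E\to\Sigma^2E\bigr).
\end{equation}
By Theorem~\ref{thm:BMS}(3), the $\TT$-Tate construction of \eqref{eq:euler} has homotopy groups $\Ainf/\delta_n$ in odd degrees, and the annihilator of $\delta_n$ in even degrees.

\begin{lem}\label{lem:euler}
For $n\geq1$, the element $\delta_n$ is a unit multiple of $\tilde\xi_{v_p(n)}$.
\end{lem}

\begin{proof}
If $p\nmid n$, then $C_p$ acts freely on $\TT/C_n$. The Tate construction vanishes by Lemma~\ref{lem:fixed} and Theorem~\ref{thm:NS}, so $\delta_n$ is a unit. For any $n$, the same two results give an equivalence of $E^{t\TT}$-modules
\[
\bigl(E\otimes(\TT/C_{pn})_+\bigr)^{t\TT}\simeq\bigl(E^{tC_p}\otimes(\TT/C_n)_+\bigr)^{h\TT}.
\]
Base change of \eqref{eq:euler} along $E\to E^{tC_p}$ identifies the right side with the fiber of multiplication by $\phi(\delta_nv)=\phi(\delta_n\xi)\sigma^{-1}$ on $E^{t\TT}$. On odd homotopy groups we obtain an isomorphism of $\Ainf$-modules $\Ainf/\delta_{pn}\cong\Ainf/\phi(\delta_n\xi)$. Taking annihilators gives $(\delta_{pn})=(\phi(\delta_n\xi))$. The lemma follows by induction, since $\phi(\tilde\xi_\nu\xi)=\tilde\xi_{\nu+1}$ and these elements are nonzerodivisors.
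\end{proof}

\begin{prop}\label{prop:tate}
For every $r\in\ZZ$ we have $\pi_{2r}X_m^{t\TT}=0$ and
\[
\pi_{2r+1}X_m^{t\TT}\cong\begin{cases}
0&\text{if } b\mid m,\\
W_k(R)&\text{if } b\nmid m\text{ and } a\mid m,\\
W_{v_p(m)}(R)&\text{if } b\nmid m\text{ and } a\nmid m.
\end{cases}
\]
\end{prop}

\begin{proof}
The case $b\mid m$ is Corollary~\ref{cor:Bm}(1), so assume $b\nmid m$ and put $\nu=v_p(m)$. The Thom isomorphisms give $X_m\simeq\Sigma^{2l(m)}E\otimes Y_m$. If $a\nmid m$, then $Y_m=(\TT/C_m)_+$, and the claim follows from \eqref{eq:euler}, Lemma~\ref{lem:euler} and Theorem~\ref{thm:BMS}(1).

If $a\mid m$, the projection $\TT/C_{m/a}\to\TT/C_m$ induces a map $S^{\CC(m/a)}\to S^{\CC(m)}$ under $S^0$, whose stable fiber is $Y_m$. After tensoring with $E$, this map becomes multiplication on $\Sigma^2E$ by an element $f\in\pi_0E^{h\TT}=\Ainf$ with $f\delta_{m/a}=\delta_m$. By Lemma~\ref{lem:euler}, $f$ is a unit multiple of $\tilde\xi_\nu/\tilde\xi_{\nu-k}=\phi^{\nu-k}(\tilde\xi_k)$. So $f$ is a nonzerodivisor, the even groups vanish, and the odd groups are $\Ainf/f\cong\Ainf/\tilde\xi_k\cong W_k(R)$.
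\end{proof}

We do not need to compute the homotopy fixed points. The following bounds are enough.

\begin{lem}\label{lem:bounds}
Let $m\geq 1$ and $n\in\ZZ$.
\begin{enumerate}
\item The map $\can\colon\pi_nX_m^{h\TT}\to\pi_nX_m^{t\TT}$ is bijective for $n\leq 2l(m)$.
\item The map $\phi\colon\pi_nX_m^{h\TT}\to\pi_nX_{pm}^{t\TT}$ is bijective for $n>2l(m)$.
\end{enumerate}
In particular, the even homotopy groups of $X_m^{h\TT}$ vanish.
\end{lem}

\begin{proof}
The fiber $\Sigma(X_m)_{h\TT}$ of $\can$ is $(2l(m)+1)$-connective, which gives (1). By Theorem~\ref{thm:BMS}(2), $G$ has no homotopy above degree $-3$. By Corollary~\ref{cor:Bm}, $G\otimes B_m$ then has no homotopy above degree $2l(m)-1$, and neither does $(G\otimes B_m)^{h\TT}$. This gives (2). Thus in every degree $\pi_nX_m^{h\TT}$ is isomorphic to $\pi_nX_m^{t\TT}$ or to $\pi_nX_{pm}^{t\TT}$, and both vanish for even $n$.
\end{proof}

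\subsection{Relative topological cyclic homology}

\begin{prop}\label{prop:tc}
For every perfectoid ring $R$ and every $r\in\ZZ$,
\[
\tc_{2r}(A,R[t];\ZZ_p)\cong\prod_{m'\in J_p}W_{h(m')}(R),\qquad \tc_{2r-1}(A,R[t];\ZZ_p)=0.
\]
\end{prop}

\begin{proof}
Both products in Proposition~\ref{prop:weights} have homotopy only in odd degrees. The two groups in the statement are therefore the kernel and cokernel of $\can-\phi$ on $\pi_{2r+1}$. This map is the product over $m'\in J_p$ of the maps
\begin{equation}\label{eq:chain}
\prod_{\nu\geq0}H_\nu\longrightarrow\prod_{\nu\geq0}P_\nu,\qquad (x_\nu)\longmapsto\bigl(\can(x_\nu)-\phi(x_{\nu-1})\bigr),
\end{equation}
where $H_\nu=\pi_{2r+1}X_{p^\nu m'}^{h\TT}$, $P_\nu=\pi_{2r+1}X_{p^\nu m'}^{t\TT}$, and $x_{-1}=0$. Put $s=s(m')$. By Lemma~\ref{lem:bounds}, $\phi\colon H_\nu\to P_{\nu+1}$ is bijective for $\nu<s$, and $\can\colon H_\nu\to P_\nu$ is bijective for $\nu\geq s$. By Proposition~\ref{prop:tate}, $P_0=0$.

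Given $(y_\nu)$, consider the equations $\can(x_\nu)-\phi(x_{\nu-1})=y_\nu$. If $s=0$, they determine $x_0,x_1,\dots$ in turn. If $s\geq1$, choose any $x_{s-1}\in H_{s-1}\cong P_s$. The equations with $\nu\geq s$ then determine $x_s,x_{s+1},\dots$, those with $1\leq\nu<s$ determine $x_{s-2},\dots,x_0$, and the one with $\nu=0$ is vacuous. In both cases \eqref{eq:chain} is surjective with kernel isomorphic to $P_s$.

Finally, $b\mid p^sm'$ if and only if $b\mid m'$, and $a\mid p^sm'$ if and only if $a'\mid m'$ and $k\leq s$. So Proposition~\ref{prop:tate} gives $P_s\cong W_{h(m')}(R)$.
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reduction} and~\ref{prop:tc} give the first isomorphism and the vanishing of the odd groups.

For the second isomorphism, we use the $p$-typical decomposition
\[
\WW_S(R)\cong\prod_{m'\in J_p}W_{s(m')}(R),
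\]
which holds because $R$ is a $\ZZ_{(p)}$-algebra. If $n=p^\nu n'$ with $n'\in J_p$, then $V_n$ carries the factor of $\WW_{S/n}(R)$ indexed by $e\in J_p$ to the factor of $\WW_S(R)$ indexed by $n'e$, by the map $n'V^\nu$ \cite[Section 1]{Hes}. As $n'$ is invertible, the image of $V_b$ is the product of the factors with $b\mid m'$. The image of $V_a$ is the product of the images of $V^k$ in the factors with $a'\mid m'$. The cokernel of $V^k$ in $W_s(R)$ is $W_{\min\{s,k\}}(R)$, so the quotient by both images is $\prod_{m'}W_{h(m')}(R)$.

It remains to check the hypothesis when $R$ is an algebra over a perfectoid valuation ring. For every smooth $R$-algebra, the map from $K$-theory to homotopy $K$-theory is an equivalence modulo $p$ by \cite[Theorem 1.5]{AMM}. It is an equivalence modulo each prime $q\neq p$ by \cite[Proposition 1.6]{Wei}, because $q$ is invertible in $R$. Applying this to $R$ and $R[t]$, which have the same homotopy $K$-theory, gives $K(R;\Zhat)\simeq K(R[t];\Zhat)$.
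\end{proof}

\end{document}
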